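# Lie subgroups and homomorphisms of o-minimal groups, and the Peterzil–Steinhorn splitting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onshuus determined which Lie isomorphisms between groups definable in an o-minimal expansion $\mathcal R$ of the real field can be adjoined to $\mathcal R$ without losing o-minimality, and showed that they are definable in the Pfaffian closure. We solve the same problem for arbitrary homomorphisms and arbitrary subgroups, and replace the Pfaffian closure by finitely many antiderivatives of $\mathcal R$-definable functions of one variable. Over $\mathbb R_{\mathrm{an,exp}}$ no expansion is needed at all. In general one is needed, even when $\mathcal R$ defines the exponential function: we construct a two-dimensional torsion-free abelian definable group that does not split definably. This answers a question of Peterzil and Steinhorn.

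## 1. Introduction

Let $\mathcal R$ be an o-minimal expansion of the real field. "Definable" means definable with parameters, in $\mathcal R$ unless another structure is named. Structures with the same definable sets are identified.

A definable group $G$ is a Lie group. We write $\mathfrak g$ for its Lie algebra, $\operatorname{Exp}:\mathfrak g\to G$ for its exponential map, and $U_G$ for its largest normal torsion-free definable subgroup. Call a subgroup or a homomorphism **tame** if adjoining it to $\mathcal R$ gives an o-minimal structure. Tame subgroups are closed, and tame homomorphisms are continuous.

### Previous results

The strongest general results I know are due to Onshuus [O]. They extend the one-dimensional case of Peterzil, Speissegger and Starchenko [PSS].

* A Lie *isomorphism* $\alpha:G_1\to G_2$ of definable groups is tame if and only if $\alpha(U_{G_1})=U_{G_2}$. It is then definable in the Pfaffian closure $\mathcal R_{\mathrm{Pfaff}}$.
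* If $\mathcal R$ defines $e^x$, a *surjective* Lie homomorphism is definable as soon as its restrictions to the definable abelian subgroups of the solvable radical are definable.

For trajectories of linear vector fields, Miller [M] proved, over suitable base structures, a dichotomy between o-minimality and definability of $\mathbb Z$.

Whether an expansion is really needed for torsion-free groups is tied to a question of Peterzil and Steinhorn [PSte]: is every two-dimensional torsion-free abelian definable group a direct product of one-dimensional definable subgroups? Peterzil and Starchenko [PSta] proved this for $\mathbb R_{\mathrm{an}}$, certain expansions of it, and their reducts. The general question is listed as open in [O].

### New results

Call $X\in\mathfrak g$ **split** if it lies in the Lie algebra of a torsion-free definable subgroup, and **elliptic** if $\operatorname{Exp}(\mathbb RX)$ is relatively compact. Every $X$ is uniquely a sum $X_e+X_s$ of commuting elliptic and split elements (Lemma 2.1). Let $\mathfrak g_s$ be the set of split elements, and let $B\subset\mathfrak g$ be a closed ball about $0$. Put
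$$\mathcal R^+=(\mathcal R,e^x,\arctan),\qquad \mathcal R_G=(\mathcal R^+,\operatorname{Exp}|_B,\operatorname{Exp}|_{\mathfrak g_s}).$$
The choice of $B$ is irrelevant, since $\operatorname{Exp}X=\operatorname{Exp}(X/m)^m$.

**Theorem A.** *The structure $\mathcal R_G$ is obtained from $\mathcal R$ by adjoining antiderivatives of finitely many continuous $\mathcal R$-definable functions on intervals. In particular it is a reduct of $\mathcal R_{\mathrm{Pfaff}}$. It is the least expansion of $\mathcal R^+$ that defines all tame homomorphisms $\mathbb R\to G$ and $S^1\to G$.*

**Theorem B.** *For a closed subgroup $H$ of a definable group $G$, the following are equivalent.*

1. *$H$ is definable in $\mathcal R_G$.*
2. *$H$ is tame.*
3. *$(\mathcal R_G,H)$ does not define $\mathbb Z$.*
4. *$H$ has finitely many components, and $X_s\in\mathfrak h$ for every $X\in\mathfrak h$.*

**Theorem C.** *Let $\alpha:G_1\to G_2$ be any continuous homomorphism of definable groups, and let $G=G_1\times G_2$. The following are equivalent.*

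1. *$\alpha$ is definable in $\mathcal R_G$.*
2. *$\alpha$ is tame.*
3. *$(\mathcal R_G,\alpha)$ does not define $\mathbb Z$.*
4. *$\alpha(U_{G_1})$ is contained in a torsion-free definable subgroup of $G_2$.*

*Moreover, $\alpha$ is definable in $\mathcal R$ itself if its restrictions to the connected definable abelian subgroups of the solvable radical of $G_1$ are.*

Theorem C strengthens both results of [O]. Condition (4) cannot be replaced by $\alpha(U_{G_1})\subseteq U_{G_2}$, as a unipotent embedding $\mathbb R\to\mathrm{SL}_2(\mathbb R)$ shows.

**Theorem D.** *If $\mathcal R=\mathbb R_{\mathrm{an,exp}}$, then $\mathcal R_G=\mathcal R$ for every definable $G$. Thus all tame subgroups and homomorphisms are already definable, and every torsion-free abelian definable group is definably isomorphic to some $(\mathbb R^n,+)$.*

**Theorem E.** *There is a reduct $\mathcal R_0$ of $\mathbb R_{\mathrm{an,exp}}$, expanding $(\mathbb R,+,\cdot,e^x,\arctan)$, and an $\mathcal R_0$-definable group $G$ that is Lie isomorphic to $(\mathbb R^2,+)$ but has exactly one $\mathcal R_0$-definable subgroup of dimension one.*

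So the Peterzil–Steinhorn question has a negative answer, and $\mathcal R_G$ cannot be replaced by $\mathcal R^+$ in Theorems B and C. We do not settle the one-dimensional "two-group question" of [MS].

## 2. Preliminaries

We use the following known results.

**(F1)** [P, PPS] A definable group has a definable $C^p$ group manifold structure for each finite $p$. Its topology does not change in o-minimal expansions. Definable subgroups are closed and have finitely many components. Quotients by normal definable subgroups, the adjoint representation, the solvable radical, and centralizers of arbitrary subsets are definable. In particular, each abelian subgroup lies in a definable abelian subgroup, namely the centre of its centralizer.

**(F2)** [PSta, COS] A torsion-free definable group is definably diffeomorphic to some $\mathbb R^n$, and its definable quotients are torsion-free. If nontrivial, it has a normal definable subgroup of codimension one. It has a faithful continuous representation by real upper triangular matrices.

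**(F3)** [CP, C] If $G$ is definable, connected and solvable, then $G/U_G$ is compact. Every definable $G$ has a torsion-free definable subgroup $T$ with $G/T$ compact.

**(F4)** [I, Theorem 6] Every connected Lie group is a product $K\operatorname{Exp}(\mathbb RX_1)\cdots\operatorname{Exp}(\mathbb RX_r)$ with $K$ a compact connected subgroup. If the group is torsion-free, then $K=1$.

**(F5)** [S] The Pfaffian closure of an o-minimal expansion of the real field is o-minimal. It defines the antiderivatives of its continuous definable functions on intervals.

Let $A$ be a connected abelian definable group, with maximal compact subgroup $K_A$. By (F2) and (F3), $U_A$ is a closed vector subgroup with compact quotient. Hence
$$A=K_A\times U_A.\tag{1}$$

**Lemma 2.1.** *Every $X\in\mathfrak g$ is uniquely a sum of an elliptic and a split element that commute.*

*Proof.* If $A\le G$ is connected, abelian and definable, the elliptic elements of $\mathfrak a$ form $\operatorname{Lie}K_A$ and the split elements form $\operatorname{Lie}U_A$. By (1), each $X\in\mathfrak a$ has exactly one decomposition inside $\mathfrak a$. Every $X$ lies in such an $\mathfrak a$, which gives existence. Two commuting decompositions of $X$ lie in the Lie algebras of two such groups $A$ and $A'$. Both therefore equal the decomposition of $X$ in $(A\cap A')^0$. ∎

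The next lemma is a form of the fixed point theorem of [COS].

**Lemma 2.2.** *Let $T$ be as in (F3). Every torsion-free subgroup $V\le G$ definable in an o-minimal expansion of $\mathcal R$ lies in a conjugate of $T$. In particular $\mathfrak g_s=\operatorname{Ad}(G)\mathfrak t$.*

*Proof.* Choose a double coset $VgT$ of least dimension. Its frontier is a union of double cosets and has smaller dimension, so it is empty. The orbit $VgT/T$ is therefore compact, and it is homeomorphic to $V/W$ with $W=V\cap gTg^{-1}$. By (F2), $V$ and $W$ are contractible. So $V/W$ is a contractible compact manifold without boundary, that is, a point. ∎

**Lemma 2.3.** *A discrete torsion subgroup $\Gamma$ of a definable group $Q$ is finite.*

*Proof.* By (F1) and (1), each abelian subgroup of $\Gamma$ has a subgroup of finite index lying in a compact group. Hence it is finite.

By Schur's theorem [CR, §36], a torsion subgroup of $\mathrm{GL}_n(\mathbb C)$ is virtually abelian. So we may assume that $\Gamma\subseteq Q^0$ and that $\operatorname{Ad}\Gamma$ is abelian. Then $[\Gamma,\Gamma]$ is central, hence finite, so all conjugacy classes of $\Gamma$ are finite. A maximal abelian subgroup of $\Gamma$ is finite and equals its own centralizer, which has finite index. ∎

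## 3. The structure $\mathcal R_G$

Fix $T$ as in (F3). By (F4), write $T=\operatorname{Exp}(\mathbb RY_1)\cdots\operatorname{Exp}(\mathbb RY_r)$ with $Y_j\in\mathfrak t$.

**Lemma 3.1.** *Let $X_1,\dots,X_n$ be a basis of $\mathfrak g$. Suppose an expansion $\mathcal S$ of $\mathcal R^+$ defines each map $t\mapsto\operatorname{Exp}(tX_i)$ near $0$, and each map $t\mapsto\operatorname{Exp}(tY_j)$ on $\mathbb R$. Then $\mathcal S$ expands $\mathcal R_G$.*

*Proof.* By the Jordan normal form, $\mathcal R^+$ defines the matrix exponential on every ball, and on the set of real upper triangular matrices.

By Ado's theorem, $\mathfrak g$ has a faithful representation $\pi$. It integrates to a local isomorphism of $G$ with a matrix group. So for small $X$ and $t$,
$$\operatorname{Exp}X=\prod_i\operatorname{Exp}(t_iX_i)\iff e^{\pi X}=\prod_ie^{t_i\pi X_i}.$$
Every sufficiently small $X$ admits such a $t$. Thus $\mathcal S$ defines $\operatorname{Exp}$ near $0$, and hence on $B$.

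Now let $\pi$ be the differential of a faithful triangular representation of $T$. The same equivalence, with the $Y_j$ in place of the $X_i$, holds for all $X\in\mathfrak t$ and $t\in\mathbb R^r$, and every $X\in\mathfrak t$ admits such a $t$. So $\mathcal S$ defines $\operatorname{Exp}|_{\mathfrak t}$. Lemma 2.2 and the identity $\operatorname{Exp}(\operatorname{Ad}(g)X)=g(\operatorname{Exp}X)g^{-1}$ give $\operatorname{Exp}|_{\mathfrak g_s}$. ∎

**Proof of the first assertion of Theorem A.** Let $A\le G$ be connected, abelian and definable, of dimension $d$. Its Maurer–Cartan form $\omega$ is definable, being given by derivatives of translations. Let $c$ be a definable $C^1$ curve in $A$, and let $\lambda$ be a continuous curve in $\mathfrak a$ with $\operatorname{Exp}\lambda=c$. Since $A$ is abelian,
$$\lambda'=\omega(c').\tag{2}$$
So the coordinates of $\lambda$ are antiderivatives of continuous $\mathcal R$-definable functions. We use this in two ways.

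(a) Choose definable $C^1$ curves $c_1,\dots,c_d$ with $c_i(0)=1$ whose velocities at $0$ form a basis of $\mathfrak a$. On small intervals, let $\lambda_i$ be their images under the local inverse of $\operatorname{Exp}$. The sums $\sum\lambda_i(t_i)$ cover a neighbourhood of $0$, and $\operatorname{Exp}\sum\lambda_i(t_i)=\prod c_i(t_i)$. So the $\lambda_i$ define $\operatorname{Exp}|_{\mathfrak a}$ near $0$.

(b) Suppose $A$ is torsion-free. Then $\operatorname{Exp}:\mathfrak a\to A$ is an isomorphism; call its inverse $\operatorname{Log}$. By (F2) there are definable subgroups $1=A_0<\dots<A_d=A$ with $\dim A_i=i$. Choose definable sets $C_i\subseteq A_i$ of representatives for $A_i/A_{i-1}$. Each $C_i$ is a finite union of points and definable $C^1$ curves. By (2), finitely many antiderivatives define $\operatorname{Log}$ on all the $C_i$. They then define it on $A=C_1\cdots C_d$.

Apply (a) to groups $A$ whose Lie algebras contain the elements $X_i$ of a basis, and (b) to torsion-free groups $A$ whose Lie algebras contain the $Y_j$. Adjoin the resulting antiderivatives, together with $\log$ and $\arctan$. By Lemma 3.1 the resulting structure expands $\mathcal R_G$. Conversely, every function adjoined is $\mathcal R_G$-definable. ∎

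In particular $\mathcal R_G$ is o-minimal. Note also that **every compact subgroup $K\le G$ is $\mathcal R_G$-definable**, because $K^0$ is a product of finitely many copies of $\operatorname{Exp}(B\cap\mathfrak k)$.

## 4. Subgroups

**Proof of Theorem B.** The implication (1)⇒(2) holds because $\mathcal R_G$ is o-minimal. For (2)⇒(3), note that $(\mathcal R_G,H)$ is a reduct of the Pfaffian closure of $(\mathcal R,H)$.

(4)⇒(1). By (F4), write $H^0=K\operatorname{Exp}(\mathbb RX_1)\cdots\operatorname{Exp}(\mathbb RX_r)$. Both $(X_i)_s$ and $(X_i)_e$ lie in $\mathfrak h$. The closure $C_i$ of $\operatorname{Exp}(\mathbb R(X_i)_e)$ is a compact subgroup of $H^0$. Hence
$$H^0=K\prod_{i=1}^r\big(C_i\operatorname{Exp}(\mathbb R(X_i)_s)\big).$$
All factors are $\mathcal R_G$-definable, and $H$ is a finite union of cosets of $H^0$.

(3)⇒(4). Put $\mathcal S=(\mathcal R_G,H)$. Every closed $\mathcal S$-definable subgroup $V$ of $\mathbb R^d$ is a linear subspace. Indeed, for $v\in V$ the closed group $\{t:tv\in V\}$ is either $\mathbb R$ or $\frac1m\mathbb Z$, and (3) excludes the second case.

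Let $A\le G$ be connected, abelian and $\mathcal R$-definable, and put $J=H\cap A$. In $\mathcal S$, the group $U_A$ is definably isomorphic to a vector space. For each closed subgroup $C\le K_A$, the group $V_C=JC\cap U_A$ is closed and $\mathcal S$-definable, so it is a linear subspace. Put $V=V_{K_A}$. This is the projection of $J$ to $U_A$ in (1).

Let $\chi:K_A\to S^1$ be a continuous character that is trivial on $J\cap K_A$. Define $\psi:V\to S^1$ by $\psi(v)=\chi(k)$ whenever $k\in K_A$ and $kv\in J$. This is a well-defined character, and it is continuous because $J\to V$ is a quotient map. Its kernel is $V_{\ker\chi}$, which is connected. A nontrivial continuous character of a vector space has disconnected kernel, so $\psi=1$.

Characters separate the points of $K_A/(J\cap K_A)$. So $kv\in J$ implies $k\in J$, and
$$H\cap A=(H\cap K_A)\times V.\tag{3}$$

Given $X\in\mathfrak h$, choose $A$ with $X\in\mathfrak a$. Then (3) gives $X_s\in\mathfrak h$. By the implication already proved, $H^0$ is $\mathcal R_G$-definable.

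Each $h\in H$ has a positive power in some such $A$, and by (3) a further power lies in $H^0$. So $H/H^0$ is a discrete torsion subgroup of the $\mathcal R_G$-definable group $N_G(H^0)/H^0$. It is finite by Lemma 2.3, applied in $\mathcal R_G$. ∎

**End of the proof of Theorem A.** By (F2), the split elements for a product of two groups are the pairs of split elements. Hence $\mathcal R_{\mathbb R\times G}=\mathcal R_{S^1\times G}=\mathcal R_G$. Theorem B, applied to graphs, shows that $\mathcal R_G$ defines all tame homomorphisms from $\mathbb R$ or $S^1$ to $G$.

Suppose an expansion $\mathcal S$ of $\mathcal R^+$ also defines them. They include all maps $t\mapsto\operatorname{Exp}(tX)$ with $X$ split and all continuous homomorphisms $S^1\to G$, since these are $\mathcal R_G$-definable. By (1), $\mathfrak g$ is spanned by split elements and generators of circle subgroups. Lemma 3.1 shows that $\mathcal S$ expands $\mathcal R_G$. ∎

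## 5. Homomorphisms

The use of commutators in the next lemma follows [CP2] and [O].

**Lemma 5.1.** *Let $\alpha:G_1\to G_2$ be a continuous homomorphism of definable groups, and let $R$ be the solvable radical of $G_1$. If $\alpha|_R$ is definable, so is $\alpha$.*

*Proof.* We may assume that $G_1$ and $G_2$ are connected. Put $G=G_1\times G_2$, and let $S\le G$ be the graph of the restriction of $\alpha$ to a Levi subgroup of $G_1$.

The group $\operatorname{Ad}(S)$ is a connected semisimple matrix group. It is therefore the identity component of a real algebraic group, and so is semialgebraic. Hence $SZ(G)=\operatorname{Ad}^{-1}(\operatorname{Ad}S)$ is definable. The set $W_k$ of products of $k$ commutators of elements of $SZ(G)$ is definable and contained in $S$.

By [HPP, Claim 3.1(v)], there is $k$ such that every element of the connected semisimple definable group $G_1/R$ is a product of $k$ commutators. Then $W_k$ maps onto $G_1/R$. So the graph of $\alpha$ equals $W_k\cdot\operatorname{graph}(\alpha|_R)$. ∎

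**Proof of Theorem C.** Conditions (1)–(3) are equivalent by Theorem B, applied to the graph of $\alpha$.

If $\alpha$ is tame, then $\alpha(U_{G_1})$ is torsion-free, by (F2) in $(\mathcal R,\alpha)$. Lemma 2.2 gives (4).

Assume (4). Then $(X,d\alpha X)$ is split for every $X\in\operatorname{Lie}U_{G_1}$. The group $U_R$ is normal in $G_1$, so it lies in $U_{G_1}$. The formula $\alpha(\operatorname{Exp}X)=\operatorname{Exp}(d\alpha X)$ now shows that $\mathcal R_G$ defines $\alpha$ on $\operatorname{Exp}(\operatorname{Lie}U_R)$ and on the exponential of a ball in $\operatorname{Lie}R$. By (F3) and (F4), $R$ is a finite product of copies of these two sets. So $\alpha|_R$ is $\mathcal R_G$-definable, and Lemma 5.1, applied in $\mathcal R_G$, gives (1).

For the last assertion, apply (F4) to $R$. The compact factor is connected and solvable, hence abelian. By (F1), $R$ is then a finite product of connected definable abelian subgroups. So $\alpha|_R$ is definable, and Lemma 5.1 applies. ∎

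## 6. No expansion is needed over $\mathbb R_{\mathrm{an,exp}}$

In this section $\mathcal R=\mathbb R_{\mathrm{an,exp}}$, and $\mathcal H$ is the Hardy field of definable germs at $+\infty$. The first lemma is a known case of the two-group question [MS]. We include a proof.

**Lemma 6.1.** *If $A$ is a one-dimensional torsion-free definable group, then $\operatorname{Log}:A\to\mathbb R$ is definable.*

*Proof.* Parametrize an end of $A$ by a definable curve $c$ such that $\varphi=\operatorname{Log}\circ\, c$ increases to $+\infty$. By (2), $\varphi'\in\mathcal H$. So $\varphi$ lies in the Hardy field of the Pfaffian closure of $\mathbb R_{\mathrm{an}}$, where every germ is bounded by an iterated exponential [LMS]. Applying this to $\varphi^{-1}$ and reparametrizing $c$, we may assume $\varphi\ge e^x$.

Then $\varphi/\varphi'$ is bounded, so its derivative $1-\varphi\varphi''/\varphi'^2$ tends to $0$. Thus the definable germ $g=\varphi'^2/\varphi''$ satisfies $g/\varphi\to1$. By l'Hôpital's rule in a Hardy field, $g'/\varphi'\to1$. Cauchy's mean value theorem now gives
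$$\operatorname{Log}a=\lim_{x\to\infty}\big[g\big(c^{-1}(c(x)a)\big)-g(x)\big]\qquad(a\in A).\qquad∎$$

We next use the field $\mathbb T$ of logarithmic-exponential series [DMM1, DMM2; ADH, Appendix A]. Write $a\preceq b$ for $a=O(b)$, and $a\prec b$ for $a=o(b)$. Let $\ell_0=x$ and $\ell_{k+1}=\log\ell_k$. We need three facts.

* $\mathbb T$ is the union of the Hahn fields $\mathbb R[[\mathfrak M_{k,n}]]$. Here $\mathfrak M_{k,0}=\ell_k^{\mathbb R}$, and $\mathfrak M_{k,n+1}$ consists of the monomials $\ell_k^re^P$ with $r\in\mathbb R$, $P\in\mathbb R[[\mathfrak M_{k,n}]]$ and $\operatorname{supp}P\succ1$. Each $\mathfrak M_{k,n}$ is bounded by an iterated exponential of $x$.
* Differentiation, and composition on the right with a positive infinite series, act termwise and obey the usual rules. Every series has an antiderivative. For nonzero $a,b\not\asymp1$, we have $a\preceq b$ if and only if $a'\preceq b'$.
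* $\mathcal H$ embeds in $\mathbb T$ as an ordered differential exponential field, compatibly with composition. Its image is closed under truncation, that is, under passing to initial segments of series.

We regard $\mathcal H$ as a subfield of $\mathbb T$. Call a series **fast** if every monomial in its support exceeds all powers of $x$.

**Lemma 6.2.** *Let $g$ be fast, and let $u$ be an iterated exponential of $x$ with $u\ge e^x$. Then $g'$ is fast. For $v\in\{u,u+x\}$, every monomial of $g\circ v$ exceeds all powers of $u$.*

*Proof.* We show by induction on $n$ that $\operatorname{supp}(\mathfrak m'/\mathfrak m)\succ x^{-2}$ for $\mathfrak m\in\mathfrak M_{k,n}$. For $\mathfrak m=\ell_k^r$ we have $\mathfrak m'/\mathfrak m=r/(\ell_0\cdots\ell_k)$. A factor $e^P$ contributes $P'=\sum c_{\mathfrak n}\mathfrak n\cdot(\mathfrak n'/\mathfrak n)$ with all $\mathfrak n\succ1$, which gives the inductive step. It follows that $g'$ is fast.

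Let $\mathfrak N$ be the convex subgroup of the monomial group generated by $u$. We claim that, for every monomial $\mathfrak m\in\mathfrak M_{k,n}$, the support of $\mathfrak m\circ v$ lies in a single coset of $\mathfrak N$.

By induction on $k$, we have $\ell_k\circ v=(\ell_k\circ u)(1+\epsilon_k)$ with $\epsilon_k\prec1$ supported in $\mathfrak N$. So $\ell_k^r\circ v$ is supported in $\mathfrak N$. This is the case $n=0$.

For the inductive step let $\mathfrak m=\ell_k^re^P$. For $\mathfrak n\in\operatorname{supp}P$, the series $\mathfrak n\circ v$ is infinite and supported in one coset. Cosets are convex, so any monomial $\preceq1$ occurring in it belongs to $\mathfrak N$. Hence $P\circ v=Q+c+\epsilon$, where $\operatorname{supp}Q\succ1$, $c\in\mathbb R$, and $\epsilon\prec1$ is supported in $\mathfrak N$. So $\mathfrak m\circ v$ is supported in $e^Q\mathfrak N$. This proves the claim.

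If $\mathfrak m$ is fast, then $\mathfrak m\circ v$ exceeds all powers of $u$, so its coset lies above $\mathfrak N$. ∎

**Proposition 6.3.** *Let $\gamma:\mathbb R\to\mathbb R$ be $C^1$ for large $x$, with $\gamma'\in\mathcal H$. If $F(x,y)=\gamma(x+y)-\gamma(x)-\gamma(y)$ is definable, then so is $\gamma$.*

*Proof.* Put $f=\gamma'$, and choose $g\in\mathbb T$ with $g'=f$. We show that $g\in\mathcal H$.

Write $g=g_1+g_0$, where $g_1$ is fast and $g_0$ is bounded by a power of $x$. Put $f_i=g_i'$. Then $f_1$ is fast by Lemma 6.2, and $f_0\preceq x^b$ for some $b\notin\mathbb Z$. So $f_1$ is a truncation of $f$, and $f_0,f_1\in\mathcal H$. Also $f_0^{(j)}\preceq x^{b-j}$ for all $j$.

Choose an iterated exponential $u\ge e^x$ with $u^{-1}\prec\operatorname{supp}g\prec u$, and put $w=u+x$. For $N\in\mathbb N$, consider the definable germs
$$D=F(u,x)-\sum_{j=0}^N\frac{f_0^{(j)}(u)\,x^{j+1}}{(j+1)!},\qquad E_N=f_0(w)-\sum_{j=0}^N\frac{f_0^{(j)}(u)\,x^j}{j!}.$$
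Differentiation gives
$$D'=f_1(w)w'-f_1(u)u'-f+u'E_{N+1}+E_N.$$
By Taylor's theorem for real functions, $E_N\preceq x^{N+1}u^{b-N-1}$. Since $u'\preceq u^2$, we can fix $N$ so large that $u'E_{N+1}+E_N\preceq u^{-2}$.

The series $s=D-(g_1\circ w-g_1\circ u)+g$ then satisfies $s'\preceq u^{-2}\preceq(1/u)'$. If $c$ is its constant term, it follows that $s-c\preceq1/u$. Now
$$D-c=(g_1\circ w-g_1\circ u)-g+(s-c).$$
The first summand is supported above $u$, by Lemma 6.2. The second is supported strictly between $1/u$ and $u$. The third is supported at or below $1/u$. So $g$ is a difference of two truncations of $D-c\in\mathcal H$, and $g\in\mathcal H$.

Thus $\gamma$ is definable on a ray $(a,\infty)$. The identity $\gamma(y)=\gamma(x+y)-\gamma(x)-F(x,y)$, for large $x$, defines it everywhere. ∎

**Proof of Theorem D.** The structure $\mathcal R$ has analytic cell decomposition [DM], so the definable group manifold structure of $G$ can be taken analytic. Hence $\operatorname{Exp}$ is definable near $0$. By Lemma 3.1, it remains to show that $\operatorname{Log}$ is definable on each torsion-free abelian definable group $A$.

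We use induction on $\dim A$. By (F2) and Lemma 6.1, a nontrivial $A$ has a definable surjective homomorphism $\pi:A\to\mathbb R$. By induction, $\operatorname{Log}$ is definable on $\ker\pi$. Choose a definable section $\sigma$ of $\pi$, and $X\in\mathfrak a$ with $d\pi(X)=1$. Put $\gamma(x)=\operatorname{Log}\sigma(x)-xX$. Then
$$\gamma(x+y)-\gamma(x)-\gamma(y)=\operatorname{Log}\big(\sigma(x+y)\sigma(x)^{-1}\sigma(y)^{-1}\big)$$
is definable, since the argument on the right lies in $\ker\pi$. By (2), $\gamma'$ is definable for large $x$. Proposition 6.3, applied to each coordinate, shows that $\gamma$ is definable. So $\operatorname{Log}$ is definable on $A=\sigma(\mathbb R)\ker\pi$. ∎

## 7. A torsion-free abelian group that does not split

For a suitably generic entire function $h$, put
$$\gamma(x)=e^{x^2}h\Big(\frac{x}{\sqrt{1+x^2}}\Big)-h(0),\qquad F(x,y)=\gamma(x+y)-\gamma(x)-\gamma(y).\tag{4}$$
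We show that $\gamma$ cannot be defined from $F$. To do so, we add a nonzero additive map to $\gamma$ in a nonstandard model without changing the theory. This leaves $F$ unchanged. The factor $e^{x^2}$ makes the corresponding change of $h$ flat at $\pm1$. Generic functions have been used before to construct o-minimal examples; see for instance [LG].

### 7.1 Choice of $h$

For a real entire function $h$, let $\mathcal M_h$ be the ordered real field expanded by $e^x$ and by all derivatives, of order $\ge0$, of $e^x$, $\arctan$ and $h$ restricted to $[-1,1]$. Restricted functions are $0$ outside $[-1,1]$. The language $L$ is countable and independent of $h$. Write $h_j$ for the symbol interpreted by the restriction of $h^{(j)}$.

**The theory of $\mathcal M_h$ is model complete.** Indeed, by Gabrielov [G], the expansion of the ordered real field by a family of restricted analytic functions closed under differentiation is model complete. Being a reduct of $\mathbb R_{\mathrm{an}}$, it is o-minimal and polynomially bounded. By van den Dries and Speissegger [DS, Theorem B], adjoining $e^x$ preserves model completeness for a polynomially bounded o-minimal expansion of the real field in which $e^x|_{[0,1]}$ is definable without parameters.

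**Lemma 7.1.** *There is a real entire function $h$ with the following property. For every universal $L$-sentence $\sigma$ true in $\mathcal M_h$ and every $d$, there is $\epsilon>0$ such that $\mathcal M_{h+p}\models\sigma$ for all real polynomials $p$ of degree at most $d$ with coefficients in $(-\epsilon,\epsilon)$.*

*Proof.* Give $\Omega=[0,1]^{\mathbb N}$ the product Lebesgue measure. For $c\in\Omega$ put $h^c(t)=\sum c_nt^n/n!$. Each derivative of $h^c$ is jointly continuous in $(c,t)$.

Let $E_\sigma$ be the set of $c$ for which $\sigma$ fails in $\mathcal M_{h^c}$. After introducing variables for the subterms of $\sigma$, we see that $E_\sigma$ is the projection of a finite Boolean combination of closed subsets of some $\Omega\times\mathbb R^m$. So it is a countable union of compact sets.

Let $E_{\sigma,d}$ be the set of $c$ such that $(c_0,\dots,c_d)$ lies in the closure of the slice
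$$\{b\in[0,1]^{d+1}:(b,c_{d+1},c_{d+2},\dots)\in E_\sigma\}.$$
For each $k$, the condition that the slice has a point within distance $1/k$ of $(c_0,\dots,c_d)$ again defines a countable union of compact sets. Hence $E_{\sigma,d}$ is Borel.

Each slice is definable in $\mathbb R_{\mathrm{an,exp}}$, so its frontier has measure zero. By Fubini's theorem, $E_{\sigma,d}\setminus E_\sigma$ is null. Take $h=h^c$, with $c\in(0,1)^{\mathbb N}$ outside these countably many null sets. ∎

Fix this $h$, and let $\Theta=\operatorname{Th}(\mathcal M_h)$. An element of a model of $\Theta$ is *finite* if its absolute value is bounded by an integer. It is *infinitesimal* if its absolute value is less than every positive rational.

For $M\models\Theta$ and $p\in M[t]$, let $M_p$ be obtained from $M$ by replacing each $h_j$ by $h_j+p^{(j)}$ on $[-1,1]$. For fixed $\sigma$, $d$ and rational $\epsilon$, the conclusion of Lemma 7.1 is an $L$-sentence true in $\mathcal M_h$. Therefore:

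$(*)$ *If the coefficients of $p$ are infinitesimal, then $M_p$ satisfies every universal sentence of $\Theta$.*

### 7.2 Perturbing a model

For $|t|<1$ put
$$\xi(t)=\frac{t}{\sqrt{1-t^2}},\qquad\rho(t)=e^{-\xi(t)^2}.$$
The function $\xi$ is the inverse of $x\mapsto x/\sqrt{1+x^2}$. Each $\rho^{(j)}$ is $\rho$ times a rational function over $\mathbb Q$. So the values of $\xi$ and $\rho^{(j)}$ in a model depend only on its ordered exponential field, and they are preserved by embeddings of these fields.

Let $M\models\Theta$, and let $\mathcal O_M$ be its ring of finite elements. Call $\delta:M\to\mathbb Q$ **admissible** if it is $\mathbb Q$-linear and vanishes on $\mathcal O_M$. Let $M^\delta$ be the $L$-structure obtained from $M$ by replacing $h_j$ by $h_j+q_j$, where
$$q_j(t)=\delta(\xi(t))\,\rho^{(j)}(t)\quad\text{if }|t|<1,\qquad q_j(t)=0\quad\text{otherwise}.$$

**Lemma 7.2.** *Let $t_1,\dots,t_k\in[-1,1]$ be distinct elements of $M$, and let $N\ge1$. There is $p\in M[t]$ with infinitesimal coefficients such that $p^{(j)}(t_i)=q_j(t_i)$ for all $i\le k$ and $j<N$.*

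*Proof.* Fix an infinite $a\in M$, and let $I$ be the set of $i$ with $|t_i|<1$ and $\xi(t_i)\in a+\mathcal O_M$. It suffices to find $p_a$ with infinitesimal coefficients such that, for $j<N$,
$$p_a^{(j)}(t_i)=\rho^{(j)}(t_i)\quad(i\in I),\qquad p_a^{(j)}(t_i)=0\quad(i\notin I).\tag{5}$$
Indeed, we can then take $p=\sum_a\delta(a)p_a$, where $a$ runs over representatives of the finitely many nonzero cosets $\xi(t_i)+\mathcal O_M$.

Put $d=kN$. Choose an integer $m\ge1$ with $|\xi(t_i)-a|<m$ for all $i\in I$. Let $\chi$ be a $C^d$ function, piecewise polynomial over $\mathbb Q$, that equals $1$ on $[-m,m]$ and $0$ outside $[-m-1,m+1]$.

We first work over $\mathbb R$. For real $b$, define
$$\psi_b(t)=\chi(\xi(t)-b)\rho(t)\quad(|t|<1),\qquad\psi_b(\pm1)=0.$$
This is a $C^d$ function vanishing near $\pm1$. Since $\xi'=(1+\xi^2)^{3/2}$, every derivative of $\xi$ is bounded by a polynomial in $|\xi|$. So there is a constant $C$ such that, for $|b|>m+1$,
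$$\|\psi_b\|_{C^d}\le C|b|^Ce^{-(|b|-m-1)^2}.$$

Take any $k$ distinct nodes in $[-1,1]$, and list them as $z_0,\dots,z_{d-1}$, each repeated $N$ times. In Newton's form, the Hermite interpolation polynomial of $\psi_b$ at these nodes is
$$\sum_{l<d}\psi_b[z_0,\dots,z_l]\,(t-z_0)\cdots(t-z_{l-1}).$$
The divided differences satisfy $|\psi_b[z_0,\dots,z_l]|\le\|\psi_b^{(l)}\|_\infty/l!$. Hence the coefficients of this polynomial tend to $0$ as $|b|\to\infty$, **uniformly in the nodes**.

For each rational error bound, with a suitable integer threshold for $|b|$, this is a sentence of $\Theta$. So in $M$ the Hermite polynomial $p_a$ of $\psi_a$ at $t_1,\dots,t_k$ has infinitesimal coefficients. Near $t_i$, the function $\psi_a$ equals $\rho$ if $i\in I$, and equals $0$ otherwise. This gives (5). ∎

**Lemma 7.3.** *The structure $M^\delta$ embeds in a model of $\Theta$.*

*Proof.* It suffices to show that $M^\delta$ satisfies each sentence $\forall y\,\theta(y)$ of $\Theta$ with $\theta$ quantifier-free.

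Fix a tuple $b$ in $M$. Evaluating the terms of $\theta(b)$ in $M^\delta$ uses finitely many symbols $h_j$ at finitely many points. By Lemma 7.2 there is $p$ with infinitesimal coefficients such that $M_p$ and $M^\delta$ agree on all these evaluations. By induction on subterms, every term of $\theta(b)$ has the same value in both structures. By $(*)$, $\theta(b)$ holds in $M_p$, and hence in $M^\delta$. ∎

**Proposition 7.4.** *There are $M\models\Theta$ and a nonzero admissible $\delta$ such that $M^\delta\models\Theta$.*

*Proof.* Start with a non-archimedean $M_0\models\Theta$ and a nonzero admissible $\delta_0$. Given $(M_n,\delta_n)$, use Lemma 7.3 to choose $M_{n+1}\models\Theta$ with
$$M_n^{\delta_n}\subseteq M_{n+1}.$$
The $\mathbb Q$-vector space $M_n/\mathcal O_{M_n}$ embeds in $M_{n+1}/\mathcal O_{M_{n+1}}$. So $-\delta_n$ extends to an admissible map $\delta_{n+1}$ on $M_{n+1}$. The two perturbations cancel on $M_n$, and therefore
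$$M_n\subseteq M_{n+1}^{\delta_{n+1}}\subseteq M_{n+2}$$
as $L$-structures.

By model completeness, the even and the odd terms each form an elementary chain. Put $M=\bigcup M_{2n}$ and $\delta=\bigcup\delta_{2n}$. Then $M\models\Theta$, and $M^\delta=\bigcup M_{2n+1}\models\Theta$. ∎

### 7.3 Proof of Theorem E

With $\gamma$ and $F$ as in (4), put
$$\mathcal R_0=(\mathbb R,<,+,\cdot,e^x,\arctan,F).$$
Its primitives are definable without parameters in $\mathcal M_h$. In particular it is a reduct of $\mathbb R_{\mathrm{an,exp}}$.

*The function $\gamma$ is not definable in $\mathcal R_0$.* Suppose it is. Then so is $\gamma_0(x)=\gamma(x)-\gamma(1)x$, say by a formula $\phi(x,y,a)$ with real parameters $a$. A continuous additive function is linear, so $\gamma_0$ is the only continuous $g:\mathbb R\to\mathbb R$ with
$$g(1)=0,\qquad g(x+y)-g(x)-g(y)=F(x,y).$$
Quantifying over the tuples $a$ for which $\phi$ defines such a function, we obtain a definition of $\gamma_0$ in $\mathcal R_0$ without parameters. The correctness of this definition is expressed by a sentence of $\Theta$.

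Take $M$ and $\delta$ from Proposition 7.4. Since $\rho(x/\sqrt{1+x^2})=e^{-x^2}$ and $\delta(0)=0$, formula (4) gives
$$\gamma^{M^\delta}=\gamma^M+\delta.$$
As $\delta$ is additive, $F$ has the same interpretation in $M$ and $M^\delta$. So do the other primitives of $\mathcal R_0$. Both structures are models of $\Theta$, so $\gamma_0$ has the same interpretation in both. But $\delta(1)=0$, so these interpretations differ by $\delta\ne0$. This is a contradiction.

*The group.* Let $G$ be $\mathbb R^2$ with the $\mathcal R_0$-definable analytic operation
$$(x,z)\oplus(y,w)=(x+y,\;z+w+F(x,y)).$$
The map $(x,z)\mapsto(x,z+\gamma(x))$ is a Lie isomorphism $(\mathbb R^2,+)\to G$. So $G$ is abelian and torsion-free.

A one-dimensional definable subgroup of $G$ is closed and connected, by (F1) and (F2). It is therefore the image of a line. This image is either $\{0\}\times\mathbb R$ or the graph of $\gamma(x)+\lambda x$ for some $\lambda\in\mathbb R$. The first is definable in $\mathcal R_0$, and none of the others is. ∎
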